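\documentclass[notitlepage,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Mean Field Games for Strategic Servers\\ Are Solvable in Polynomial Time}
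\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the mean field game (MFG) for reflected diffusions that describes many strategic servers in heavy traffic. We assume no monotonicity, potential structure or shortness of the horizon $T$, so the game may have many solutions. We show that an $\eps$-solution can be computed in $(T/\eps)^K$ operations, where $K$ depends only on bounds and Lipschitz constants of the data. The same algorithm approximates the whole set of solutions and finds a nearly cheapest one. It rests on a structural theorem: the solutions are determined by finitely many parameters, whose number does not depend on $T$. When the state of a player has dimension two or more, the algorithm is polynomial in $1/\eps$ for each $T$ and quasi-polynomial in $T/\eps$. A lower bound shows that for every algorithm the exponent must grow with the strength of the interaction.

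\medskip
\noindent{\bf AMS Classification:} 91A16, 49N80, 60K25, 65Y20, 37L25.

\medskip
\noindent{\bf Keywords:} Mean field games, strategic servers, reflected diffusions, computation of equilibria, determining modes, spectral gap.
\end{abstract}

\section{Introduction}\label{sec1}

When many servers choose their own rates, each to reduce its own cost, the result is a stochastic game whose state space is exponentially large in the number of servers. Bayraktar, Budhiraja and Cohen \cite{BBC} analyzed such a game in heavy traffic. They turned any solution of an MFG for a reflected diffusion on an interval into an asymptotic Nash equilibrium in which every server watches only its own queue. This removes the number of servers from the problem, but the MFG still has to be solved. Its solutions are obtained from Schauder's theorem, and the numerical scheme of the companion paper \cite{BBC2} is proved to converge only on short horizons. It was thus left open whether the mean field approximation makes equilibria computable at a reasonable cost.

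We show that it does, in the sense of polynomial time. The horizon is arbitrary, and the mean field term may enter the drift and both costs in any Lipschitz way. Such games can have several solutions \cite{BF}, and even a continuum of them. Discretizing the game with accuracy $\eps$ gives a fixed point problem whose number of unknowns is a power of $T/\eps$, and a general purpose search takes time exponential in that number. We replace this bound by $(T/\eps)^K$.

The same difficulty is present throughout the theory initiated by Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. There are convergent discretizations for wide classes of games \cite{AC,AP,MO}, but they leave a nonlinear system to be solved. The efficient solvers with global guarantees that we know of use additional structure. This may be a contraction property \cite{HMC,BBC2}, a monotonicity condition (see \cite{GL}), a potential \cite{CH,LP}, an order structure \cite{DFFN}, or a Lipschitz decoupling field \cite{CCD}. General finite state games can be written as nonconvex optimization problems \cite{GHZ}, and they are PPAD-complete when the state space is part of the input \cite{YGH}. We are not aware of an earlier polynomial bound for general second order MFGs, even with a fixed horizon.

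The proof has three parts. First, we cut the horizon into intervals so short that the MFG with prescribed end data is uniquely solvable on each. Because of the noise, the high frequencies of the local solution depend only weakly on the end data. Hence finitely many numbers \emph{per unit time} determine a solution. This is the mechanism behind the determining modes of Foias and Prodi \cite{FP}, and it gives an exponent proportional to $T$. Second, we remove the factor $T$ in dimension one. The MFG system is ill posed as an evolution in either direction of time. We prove nevertheless that the distance between two approximate solutions grows by at most a constant factor from one interval to the next, up to terms at the two ends. Third, we convert this a priori estimate into an algorithm. It keeps a list of candidate states at each time, and it repeatedly refines the lists, discards the candidates that lie on no nearly consistent path, and thins what is left.

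The second part uses the spectral gap method of inertial manifold theory \cite{FST}, which Mielke \cite{Mi} applied to ill posed elliptic problems in a strip. The drift terms are too large for the gap. We remove them by a multiplicative change of variables, as Kostianko and Zelik \cite{KZ} did for reaction-diffusion-advection systems. The link between finite dimension and Lipschitz dynamics on attractors appears in \cite{Ro}. Without a gap, ill posed problems can have infinite dimensional sets of bounded solutions \cite{MZ}. The third part combines subdivision in the spirit of \cite{DH} with dynamic programming over tables of approximate equilibria, as in \cite{KLS}.

\medskip\noindent To summarize, we
\begin{itemize}\itemsep0em
\item give an algorithm that solves the MFG, approximates all of its solutions and optimizes over them, in time polynomial in $T/\eps$ in dimension one and quasi-polynomial in any dimension (Theorem \ref{thm_main});
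\item prove that in dimension one the set of solutions has finite dimension, bounded independently of the horizon (Theorem \ref{thm_dim});
\item prove that neither this dimension nor the exponent of any algorithm can be bounded independently of the Lipschitz constants (Theorem \ref{thm_lower}).
\end{itemize}
The only hypothesis is Assumption \ref{ass}, which concerns regularity. Remark \ref{rem_ass} compares it with the hypotheses of \cite{BBC}. Our exponent $K$ is large, and we do not propose the algorithm as a practical solver. We do not know whether a bound polynomial in both $T$ and $1/\eps$ holds in dimension two or more.

Section \ref{sec2} describes the MFG and states the main result. Section \ref{sec3} reduces the game to short time intervals, and Section \ref{sec4} proves finite dimensionality. The algorithm is given in Section \ref{sec5} and the lower bound in Section \ref{sec6}.

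\subsection{Notation}

Let $\cO=[0,\pi]^d$. We write $\cP$ for the probability measures on $\cO$ and $W_1$ for the Wasserstein distance of order one. Vectors carry the maximum norm, $D$ is the space derivative, and $\|\cdot\|_p$ is the norm of $L^p(\cO)$. For measures, $\|\cdot\|_1$ is the total variation norm, so that $W_1(\nu,\nu')\le C\|\nu-\nu'\|_1$. A subscript $t$ denotes the value at time $t$. Constants $C,C_0,\dots$ depend only on $d$ and on the constant $\Lambda$ of Assumption \ref{ass}. They never depend on $T$.

Let $S_t$ be the Neumann heat semigroup on $\cO$, and define $S_t\dv F$ by $\langle S_t\dv F,\varphi\rangle=-\langle F,DS_t\varphi\rangle$. By reflection, $S_t$ is convolution with the periodic heat kernel. Hence $\|DS_t\varphi\|_\infty\le\|D\varphi\|_\infty$, and for $0<t\le1$, $0\le j\le3$ and $1\le p\le q\le\infty$,
\begin{equation}\label{heat}
\|D^jS_t\varphi\|_q\le Ct^{-\frac j2-\frac d2(\frac1p-\frac1q)}\|\varphi\|_p .
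\end{equation}
The bound \eqref{heat} also holds for $D^{j+1}S_t\varphi$ with $\|D\varphi\|_p$ on the right and, if $j\ge1$, for $D^{j-1}S_t\dv F$ with $\|F\|_p$ on the right.

\section{The MFG}\label{sec2}

\subsection{Description of the game}

Fix $T\ge1$, $x_0\in\cO$ and a compact set $U$ in a Euclidean space. A \emph{flow} is a measurable map $\mu:[0,T]\to\cP$. Given a flow, a player chooses a progressively measurable $U$-valued control $\alpha$, in the weak formulation. Its state solves
\begin{equation}\label{sde}
dX_t=b(t,\mu_t,X_t,\alpha_t)\,dt+\sqrt2\,dB_t+dY_t,\qquad X_0=x_0,
\end{equation}
where $B$ is a Brownian motion and $Y$ is the normal reflection that keeps $X$ in $\cO$. The cost and the value are
\[
J_\mu(\alpha)=\E\Big[\int_0^Tf(t,\mu_t,X_t,\alpha_t)\,dt+g(\mu_T,X_T)\Big],\qquad V_\mu=\inf_\alpha J_\mu(\alpha).
\]
A {\bf solution} of the MFG is a flow $\mu$ such that $X_t$ has law $\mu_t$, for all $t$, under some optimal control. For $d=1$ the process $X$ is the scaled queue length of a server. The buffer size and the variance have been normalized by scaling space and time.

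\begin{assumption}\label{ass}
There is a constant $\Lambda\ge1$ such that the following hold.
\begin{enumerate}\itemsep0em
\item[(a)] The functions $b,f,g$ and $Dg$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz in all their arguments, with the distance $W_1$ on $\cP$. The normal derivative of $g$ vanishes on $\partial\cO$.
\item[(b)] The function $\alpha\mapsto f(t,\nu,x,\alpha)+b(t,\nu,x,\alpha)\cdot p$ has a unique minimizer $\hat\alpha(t,\nu,x,p)$ in $U$. For each $\rho>0$, $\hat\alpha$ is $\Lambda(1+\rho)$-Lipschitz on $\{|p|\le\rho\}$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem_ass}\rm
Part (b) holds when $U$ is convex, $b$ is affine in $\alpha$, and $f$ is strongly convex in $\alpha$, with $\partial_\alpha b$ and $\partial_\alpha f$ Lipschitz. In \cite{BBC} the minimizer is only continuous and $g$ is only Lipschitz. That paper also charges for idleness and rejections. We cover constant charges $y$ and $r$ per unit of reflection at $0$ and $\pi$. Indeed, let $\varphi$ be quadratic with $\varphi'(0)=-y$ and $\varphi'(\pi)=r$. By It\^o's formula the charges amount, up to a constant, to replacing $(f,g)$ by $(f+\varphi''+b\varphi',\,g-\varphi)$. On the other hand, we use neither the monotonicity condition of \cite{BBC} nor the condition that $b$ is independent of the measure.
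\end{remark}

Assumption \ref{ass} is in force from now on. Let $H(t,\nu,x,p)$ be the minimum in part (b), and put $\hat b(t,\nu,x,p)=b(t,\nu,x,\hat\alpha(t,\nu,x,p))$. Then $\partial_pH=\hat b$, $|H|\le C(1+|p|)$, and $H,\hat b$ are Lipschitz for bounded $p$. On an interval $[s,s']$ we consider the MFG system in mild form:
\begin{equation}\label{sys}
\begin{aligned}
m_t&=S_{t-s}m_s-\int_s^tS_{t-r}\dv\big(m_r\,\hat b(r,m_r,\cdot,Du_r)\big)\,dr,\\
u_t&=S_{s'-t}u_{s'}+\int_t^{s'}S_{r-t}H(r,m_r,\cdot,Du_r)\,dr .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop_pde}
The MFG has a solution. A flow $m$ is a solution if and only if there is a function $u$ with bounded gradient such that \eqref{sys} holds on $[0,T]$ with $m_0=\delta_{x_0}$ and $u_T=g(m_T,\cdot)$. In that case $|Du|\le R$, for a constant $R=R(d,\Lambda)\ge\Lambda$.
\end{proposition}

\pf The first two claims are standard; see \cite[Section 3]{BBC} for $d=1$. For a given flow, the second equation in \eqref{sys} has a unique solution, because $H$ is Lipschitz in $p$. By reflection and parabolic $L^p$ theory, $\partial_tu$ and $D^2u$ are in $L^p$ for all $p<\infty$. The It\^o--Krylov formula \cite[Chapter 2]{Kr} then shows that $u$ is the value function and that the feedback $\hat\alpha(t,m_t,x,Du_t(x))$ is the only optimal control. The law of the optimal state solves the first equation, viewed as a linear equation with a bounded drift, and that equation has a unique mild solution. Existence follows from Schauder's theorem on a set of H\"older continuous flows.

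For the gradient bound, note that the optimal drift and running cost are bounded by $\Lambda$. By Girsanov's theorem and the positivity of the heat kernel, the laws of $X_{t+1}$ from two starting points at time $t$ have overlap at least $\kappa=\kappa(d,\Lambda)>0$. Hence $\osc u_t\le(1-\kappa)\osc u_{t+1}+2\Lambda$ for $t\le T-1$. Also $\osc u_t\le4\Lambda$ for $t\ge T-1$, so $\osc u_t\le C$ for all $t$. Now apply \eqref{sys} on $[t,\min(t+1,T)]$ and use \eqref{heat} and the singular Gronwall inequality. \qed

\subsection{The computational problem}

\begin{definition}
A flow $\mu$ and a feedback $a:[0,T]\times\cO\to U$ form an {\bf $\eps$-solution} if the state \eqref{sde} controlled by $a$ satisfies
\[
\sup_{t\le T}W_1(\mathrm{Law}(X_t),\mu_t)\le\eps\qquad\text{and}\qquad J_\mu(a)\le V_\mu+\eps .
\]
\end{definition}

An \emph{operation} is an arithmetic operation, a comparison, an evaluation of an elementary function, or a \emph{call} to one of $b,f,g,\hat\alpha$ with a finitely supported measure as argument. The output consists of tables for a flow $\mu$ and a vector field $p$. They are interpolated continuously and define $a(t,x)=\hat\alpha(t,\mu_t,x,p(t,x))$. The distance between two flows is $\sup_tW_1$.

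\begin{theorem}\label{thm_main}
For every $d$ and $\Lambda$ there are a constant $K$ and a deterministic algorithm with the following properties. Given a game satisfying Assumption \ref{ass}, with any horizon $T\ge1$, and given $\eps\in(0,1/2]$, the algorithm returns an $\eps$-solution $(\mu,a)$ after at most
\[
(T/\eps)^K\quad\text{operations if }d=1,\qquad (T/\eps)^{K\min\{T,\,\log(T/\eps)\}}\quad\text{operations if }d\ge2 .
\]
Within the same bound it builds a layered graph whose paths encode $\eps$-solutions, and the following hold.
\begin{enumerate}\itemsep0em
\item[(a)] Every solution of the MFG is within $\eps$ of one of the encoded flows.
\item[(b)] As $\eps\to0$, the set of encoded flows converges in the Hausdorff distance to the set of solutions.
\item[(c)] The returned pair satisfies $J_\mu(a)\le V_{\mu^*}+\eps$ for every solution $\mu^*$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
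Suppose that $d=1$ and that $b$ does not depend on the measure, as in \cite[Section 4]{BBC}. Let each of $n$ servers apply $a$ to its own scaled queue. Whatever one server does, the empirical measure converges to $\mathrm{Law}(X_t)$, which is within $\eps$ of $\mu_t$. The argument of that section then gives an asymptotic $CT\eps$-Nash equilibrium of the queueing game. The work needed to find it does not depend on $n$.
\end{remark}

The proof of Theorem \ref{thm_main} occupies the next three sections.

\section{Reduction to short time intervals}\label{sec3}

\subsection{The local problem}

Let $E$ be the space of pairs $z=(m,u)$, with $m\in L^1(\cO)$ and $u$ Lipschitz modulo constants, normed by $\|z\|=\|m\|_1+\|Du\|_\infty$. Let $\cZ\subset E$ consist of the pairs in which $m$ is a probability density and $\|Du\|_\infty\le R$.

We use a retraction $\Pi:E\to\cZ$. It replaces $m$ by its positive part, which is divided by its mass if that exceeds one and is otherwise completed by a constant. It multiplies $u$ by $\min\{1,R/\|Du\|_\infty\}$. Its Lipschitz constant is at most $4$.

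For the dyadic grid of mesh $\ell$ on $\cO$, let $P_\ell$ replace $m$ by its cell averages and $u$ by its multilinear interpolant. We call the elements of the range of $P_\ell$ \emph{grid functions}. This range is finite dimensional and is preserved by $\Pi$. Moreover,
\begin{equation}\label{proj}
\|P_\ell z\|\le\|z\|,\qquad\|(I-P_\ell)z\|\le C\ell\,(\|Dm\|_1+\|D^2u\|_\infty).
\end{equation}

\begin{lemma}\label{lem_local}
There is $\tau_0=\tau_0(d,\Lambda)\le1/4$ such that the following holds on every interval $[s,s']\subset[0,T]$ of length at most $2\tau_0$. Prescribe $m_s\in\cP$. Prescribe also $u_{s'}$ with $\|Du_{s'}\|_\infty\le R$, or, if $s'=T$, the terminal condition $u_T=g(m_T,\cdot)$. Then \eqref{sys} has a unique solution with $m_t\in\cP$ and $|Du|\le2R$. Any two solutions $Z=(m,u)$ and $Z'=(m',u')$ on $[s,s']$ with gradients bounded by $2R$ satisfy
\begin{equation}\label{stab}
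\sup_t\|Z_t-Z'_t\|\le C\big(\|m_s-m'_s\|_1+\|Du_{s'}-Du'_{s'}\|_\infty\big).
\end{equation}
The last term can be dropped if both satisfy the terminal condition.
\end{lemma}

\pf In the measure arguments of $\hat b$, $H$ and $g$, replace $m$ by its image under the retraction. Consider the right side of \eqref{sys} as a map on the functions with $\|m_t\|_1\le2$ and $|Du|\le2R$. By \eqref{heat}, for small $\tau_0$ the image has $\|m_t\|_1\le3/2$ and $|Du|\le3R/2$.

Let two functions differ by at most $x$ in $\|m_t\|_1$ and by at most $y$ in $\|Du_t\|_\infty$. The corresponding differences of their images satisfy
\[
x'\le C\sqrt{\tau_0}\,(x+y),\qquad y'\le C'x+C\sqrt{\tau_0}\,(x+y),
\]
where $C'\ge1$ accounts for the terminal condition. For small $\tau_0$ the map therefore contracts the norm $4C'x+y$ by a factor $1/2$. At the fixed point, $m$ solves a linear Kolmogorov equation with bounded drift. So $m_t\in\cP$ and the retraction has no effect. Adding the differences of the end data to the two inequalities gives \eqref{stab}. \qed

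Put $N=\lceil T/\tau_0\rceil\ge4$, $\tau=T/N\in[\tau_0/2,\tau_0]$ and $t_i=i\tau$. Let $z=(z_1,\dots,z_{N-1})\in\cZ^{N-1}$. Denote by $Z^i$ the solution of \eqref{sys} on $[t_{i-1},t_{i+1}]$ that takes its initial measure from $z_{i-1}$ and its final function from $z_{i+1}$. For $i=1$ the initial measure is $\delta_{x_0}$, and for $i=N-1$ the terminal condition is used. Define
\[
\Theta_i(z)=Z^i_{t_i}\in E ,
\]
which depends only on $z_{i-1}$ and $z_{i+1}$. Let $I_i=[t_i-\tau/2,t_i+\tau/2)$, with $I_1$ extended to $0$ and $I_{N-1}$ extended to $T$.

\begin{lemma}\label{lem_smooth}
There is $C_0$ such that, if $\|z_{i\pm1}-z'_{i\pm1}\|\le\rho$, then
\begin{equation}\label{squeeze}
\|\Theta_i(z)-\Theta_i(z')\|\le C_0\rho,\qquad\|(I-P_\ell)(\Theta_i(z)-\Theta_i(z'))\|\le C_0\ell^{1/2}\rho .
\end{equation}
Also $\|(I-P_\ell)\Theta_i(z)\|\le C_0\ell^{1/2}$. On $I_i$ the solution $Z^i=(m,u)$ satisfies
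\begin{equation}\label{holder}
W_1(m_t,m_r)+|Du_t(x)-Du_r(x')|\le C\big(|t-r|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
If $d=1$, then $\|m_t\|_\infty\le C$ for $t\in I_i$ with $t\ge t_1$.
\end{lemma}

\pf The first bound is \eqref{stab}. By \eqref{heat} and \eqref{proj},
\[
\big\|(I-P_\ell)(S_t\dv F,\,S_t\varphi)\big\|\le C\min\{t^{-1/2},\ell t^{-1}\}(\|F\|_1+\|\varphi\|_\infty),
\]
and the minimum is at most $\ell^{1/2}t^{-3/4}$, which is integrable. By \eqref{stab}, the differences of $m\hat b$ and of $H$ are at most $C\rho$ in $L^1$ and $L^\infty$, respectively. So the integrals in \eqref{sys} contribute $C\ell^{1/2}\rho$. The other two terms have been smoothed for time $\tau$ and contribute $C\ell\rho$. This proves \eqref{squeeze}, and the bound on $\Theta_i(z)$ itself is obtained in the same way.

The same interpolation shows that the gradient of the second integral in \eqref{sys} has the regularity \eqref{holder}. So has $DS_{s'-t}u_{s'}$, either because $s'-t\ge\tau/2$ or because the reflected extension of $Dg$ is Lipschitz. The bound on $W_1$ holds for any reflected diffusion with bounded drift. Finally, for $d=1$, applying \eqref{heat} twice to the first equation gives $\|m_t\|_2\le C(t-s)^{-1/4}$ and then $\|m_t\|_\infty\le C(t-s)^{-1/2}$. \qed

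\subsection{Orbits}

\begin{definition}
A sequence $z\in\cZ^{N-1}$ is a {\bf $\delta$-orbit} if $\|z_i-\Theta_i(z)\|\le\delta$ for all $i$. Its {\bf glued solution} is the function $(m,u)$ on $[0,T]$ that equals $Z^i$ on $I_i$.
\end{definition}

\begin{lemma}\label{lem_glue}
The $0$-orbits are in bijection with the solutions of the MFG, through $z_i=(m_{t_i},u_{t_i})$. The glued solution $(m,u)$ of a $\delta$-orbit, $\delta\le1$, has jumps of norm at most $C\delta$. If $\sup_tW_1(\mu_t,m_t)\le C\delta$ and $|p-Du|\le C\delta$, then $\mu$ and $a=\hat\alpha(t,\mu_t,x,p)$ form a $CT^2\delta$-solution.
\end{lemma}

\pf Both $Z^i$ and $Z^{i+1}$ solve \eqref{sys} on $[t_i,t_{i+1}]$, and their end data there differ by at most $\delta$. By \eqref{stab} they differ by at most $C\delta$ on this interval. This bounds the jumps. For $\delta=0$ the pieces agree and form a global solution. Conversely, a solution gives a $0$-orbit by Proposition \ref{prop_pde} and local uniqueness.

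For the last claim take first $\mu=m$ and $p=Du$. Between the jumps, $m$ solves the same linear equation as $\mathrm{Law}(X_t)$, and that equation is an $L^1$ contraction. Hence $\|\mathrm{Law}(X_t)-m_t\|_1\le CN\delta$. Choose the additive constants in $u$ so that $u_T=g(m_T,\cdot)$ and its jumps are at most $C\delta$ in the supremum norm. It\^o's formula on each piece gives
\[
J_m(\alpha)\ge u_0(x_0)-CN\delta\ \text{ for every }\alpha,\qquad J_m(a)\le u_0(x_0)+CN\delta .
\]
Passing to general $\mu$ and $p$ changes the drifts and the cost functions by at most $C\delta$. By Girsanov's theorem and Pinsker's inequality, it changes the laws by at most $C\delta\sqrt T$ in total variation. So the costs change by at most $C\delta T^{3/2}$. \qed

\begin{lemma}\label{lem_eval}
Let $z_{i\pm1}$ be grid functions of mesh at least $\ell$, and let $\eta\in(0,1/2]$. In $(\ell\eta)^{-C}+C$ operations one can compute a grid function of mesh at least $\eta^2/C$ that is within $\eta$ of $\Theta_i(z)$. One can also tabulate $Z^i$ on $I_i$, with error $\eta$ in $W_1$ for $m$ and in the supremum norm for $Du$.
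\end{lemma}

\pf We may assume $\ell\le1$. Write the unknown in \eqref{sys} as the heat flow of the prescribed end data, which is explicit, plus a remainder $Y$. The term coming from $g$, if present, is counted in $Y$. The map of Lemma \ref{lem_local} is a contraction in $Y$. By the estimates in the proof of Lemma \ref{lem_smooth}, its values satisfy $\|Y_t-Y_r\|\le C|t-r|^{1/4}$ and $\|(I-P_{\ell'})Y_t\|\le C\sqrt{\ell'}$. So with error $\eta$ each iterate can be replaced by a function that is piecewise constant in time, is a grid function in space, and has polynomially many values.

Each value is an integral of the heat kernel, or of its gradient, against data evaluated at the previous iterate. Remove from the time integral a polynomially small neighborhood of the singular time and of $s,s'$. By \eqref{heat} this causes a polynomially small error. The remaining integrand is piecewise Lipschitz, with polynomially many pieces and a polynomial Lipschitz constant. A Riemann sum with polynomially many nodes therefore gives the value to any polynomial accuracy. Measure arguments are discretized in $W_1$ in the same way.

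After $C\log(1/\eta)$ iterations the error is $C\eta$. It remains to rescale $\eta$, to project the result on a grid of mesh $\eta^2/C$, and to use Lemma \ref{lem_smooth}. \qed

\section{Finite dimensionality}\label{sec4}

The main result of this section is the following. Proposition \ref{prop_count} is its counterpart for $\delta$-orbits, which the algorithm needs.

\begin{theorem}\label{thm_dim}
Let $d=1$. There is $K_0=K_0(\Lambda)$ such that, for every $T\ge1$, the set of solutions of the MFG admits an injective map onto a bounded subset of $\R^{K_0}$ with a Lipschitz inverse. In particular its upper box dimension is at most $K_0$. For $d\ge2$ the same holds with $K_0=\lceil C(d,\Lambda)T\rceil$.
\end{theorem}

For two $\delta$-orbits $z,z'$ we write
\[
e_i=\|z_i-z'_i\|,\quad 1\le i\le N-1,\qquad e_0=e_N=0 .
\]
In Sections \ref{sec41} and \ref{sec42} we take $d=1$.

\subsection{A weighted estimate}\label{sec41}

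Fix an interval $J=[s_0,s_1]$, a time $s_*\in J$ and an integer $k\ge1$. Put
\[
\gamma=k^2+k+\tfrac12,\qquad\omega(t)=e^{-\gamma|t-s_*|},\qquad\tn w=\Big(\int_J\omega(t)^2\|w_t\|_2^2\,dt\Big)^{1/2}.
\]
Thus $\gamma$ is the midpoint of the gap between the Dirichlet eigenvalues $k^2$ and $(k+1)^2$. For a function with finitely many jumps in time, none of them at $s_*$, let
\[
\Delta(w)=\|w_{s_0}\|_2+\|w_{s_1}\|_2+\|w_{s_*}\|_2+\sum_t\omega(t)\|w_{t+}-w_{t-}\|_2 .
\]
Constants written $C_k$ may depend on $k$, while $C$ does not. Neither depends on $J$.

\begin{lemma}\label{lem_gap}
Suppose that between its jumps $w$ is a weak solution of $\pm\partial_tw-D^2w=F+DG$ with zero boundary values, where $F,G\in L^2(J\times\cO)$. Then
\[
\tn w\le k^{-1}\tn F+2\tn G+C_k\Delta(w).
\]
If $G=0$, then also $\tn{Dw}\le2\tn F+C_k\Delta(w)$.
\end{lemma}

\pf By time reversal we may take the sign $+$. The sine coefficients of $w$ satisfy $\dot w_j+j^2w_j=h_j$, where $h_j=F_j-jG_j$. Here $F_j$ is the sine coefficient of $F$ and $G_j$ is the cosine coefficient of $G$. Put $\kappa_j=|j^2-\gamma|$, and note that $\kappa_j\ge\max\{k,j/2\}$.

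For $j>k$, integrate forward from $s_0$ and use $\omega(t)\le e^{\gamma|t-r|}\omega(r)$. For $j\le k$, integrate away from $s_*$ in both directions and use $\omega(t)=e^{-\gamma|t-r|}\omega(r)$ for $r$ between $t$ and $s_*$. In each case $\omega|w_j|$ is bounded by a one-sided convolution of $\omega|h_j|$ with $e^{-\kappa_j|t|}$, plus exponentials issued from the starting value and from the jumps. By Young's inequality,
\[
\|\omega w_j\|_{L^2(J)}\le\kappa_j^{-1}\|\omega h_j\|_{L^2(J)}+\kappa_j^{-1/2}\Big(|w_j(s_0)|+|w_j(s_*)|+\sum_t\omega(t)|w_j(t+)-w_j(t-)|\Big).
\]
Take the $\ell^2$ norm over $j$, after multiplying by $j$ for the second claim. Since $j/\kappa_j\le2$ and $j/\sqrt{\kappa_j}\le C_k$, both claims follow from Minkowski's inequality. \qed

\subsection{Propagation of differences}\label{sec42}

The next estimate is the central one. It controls the difference of two orbits at the neighbors of a time by the difference at that time and at the two ends.

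\begin{proposition}\label{prop_key}
Let $d=1$. There is $C_1=C_1(\Lambda)\ge1$ such that any two $\delta$-orbits satisfy
\[
\max\{e_{i-1},e_{i+1}\}\le C_1(e_i+e_1+e_{N-1}+\delta),\qquad1\le i\le N-1 .
\]
\end{proposition}

\pf The set $\cZ$ is bounded, so we may assume that $\delta$ is smaller than any given constant. Let $(m,u)$ and $(m',u')$ be the glued solutions. Take $J=[t_1,t_{N-1}]$ and $s_*=t_i$, and put
\[
M_t(x)=\int_0^x(m_t-m'_t),\qquad v=Du-Du',\qquad\mathsf e=e_i+e_1+e_{N-1}+\delta .
\]
Both $M$ and $v$ vanish at $0$ and $\pi$, and $W_1(m_t,m'_t)=\|M_t\|_1\le\sqrt\pi\|M_t\|_2$. The jumps have size at most $C\delta$ and are $\tau$ apart. Hence
\begin{equation}\label{Delta}
\Delta(M)+\Delta(v)\le C\mathsf e .
\end{equation}

\smallskip\noindent{\bf The linear system.} Define
\[
\beta=\hat b(t,m_t,x,Du),\qquad\beta'=\hat b(t,m'_t,x,Du'),\qquad\zeta=\int_0^1\hat b(t,m_t,x,Du'+\lambda v)\,d\lambda .
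\]
Integrate the first equation of \eqref{sys} in $x$, differentiate the second, and subtract the equations of the two solutions. Between the jumps we obtain
\begin{equation}\label{lin}
\partial_tM-D^2M+\beta DM=F_1,\qquad-\partial_tv-D^2v-D(\zeta v)=DF_2,
\end{equation}
where $F_1=-m'(\beta-\beta')$ and $F_2=H(t,m_t,x,Du')-H(t,m'_t,x,Du')$. Since $m'$ is bounded on $J$,
\begin{equation}\label{F}
\tn{F_1}\le C(\tn v+\tn M),\qquad\tn{F_2}\le C\tn M .
\end{equation}

\smallskip\noindent{\bf Removing the drifts.} By \eqref{holder}, $\beta$ and $\zeta$ are uniformly H\"older continuous on each piece, and their jumps are at most $C\delta$. For small $\delta$, mollification at a scale depending only on $\Lambda$ gives smooth functions $\tilde\beta,\tilde\zeta$ on $J\times\cO$ with
\[
|\beta-\tilde\beta|\le\tfrac1{12},\qquad|\zeta-\tilde\zeta|\le\tfrac1{12}.
\]
These functions and their first derivatives are bounded by $C$.

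Let $\Gamma=\frac12\int_0^x\tilde\beta$ and $M=e^\Gamma w$. Then $w$ has zero boundary values and
\[
\partial_tw-D^2w=-(\beta-\tilde\beta)Dw-Qw+e^{-\Gamma}F_1,\qquad Q=\partial_t\Gamma-D^2\Gamma-(D\Gamma)^2+\beta D\Gamma .
\]
Here $|\Gamma|+|Q|\le C$. Lemma \ref{lem_gap} with $G=0$ gives
\[
k\tn w+\tn{Dw}\le\tfrac14\tn{Dw}+C\tn w+C\tn{F_1}+C_k\mathsf e .
\]
All terms are finite, because $DM=m-m'$ is bounded on $J$. For large $k$ the first two terms on the right are absorbed, so
\begin{equation}\label{M}
k\tn M+\tn{DM}\le C\tn{F_1}+C_k\mathsf e .
\end{equation}

Next let $\Gamma=\frac12\int_0^x\tilde\zeta$ and $v=e^{-\Gamma}w$. The second equation in \eqref{lin} becomes
\[
-\partial_tw-D^2w=D\big((\zeta-\tilde\zeta)w+e^\Gamma F_2\big)+Qw-D\Gamma\,e^\Gamma F_2,
\]
now with $Q=-\partial_t\Gamma+D^2\Gamma-(D\Gamma)^2-(\zeta-\tilde\zeta)D\Gamma$, which is again bounded by $C$. Lemma \ref{lem_gap} gives
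\[
\tn w\le\big(\tfrac16+Ck^{-1}\big)\tn w+C\tn{F_2}+C_k\mathsf e .
\]
For large $k$ it follows from \eqref{F} that
\begin{equation}\label{v}
\tn v\le C\tn M+C_k\mathsf e .
\end{equation}

\smallskip\noindent{\bf Closing the loop.} By \eqref{F}, \eqref{M} and \eqref{v}, we have $k\tn M\le C\tn M+C_k\mathsf e$, where $C$ does not depend on $k$. Fix $k=k(\Lambda)$ large enough for all the absorptions above and with $k\ge2C$. Then
\begin{equation}\label{int}
\tn{m-m'}+\tn v\le C\mathsf e .
\end{equation}

\smallskip\noindent{\bf From integrals to single times.} Let $j=i\pm1$. We may assume $2\le j\le N-2$, since otherwise there is nothing to prove. Then $I_j\subset J$ and $\omega\ge e^{-2\gamma\tau}$ on $I_j$. By \eqref{int} there are times $s\in(t_j-\tau/2,t_j)$ and $s'\in(t_j+\tau/4,t_j+\tau/2)$ with
\[
\|m_s-m'_s\|_1+\|v_{s'}\|_2\le C\mathsf e .
\]
By \eqref{sys} and \eqref{heat}, for $t_j\le t<s'$,
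\[
\|v_t\|_\infty\le C(s'-t)^{-1/4}\|v_{s'}\|_2+C\int_t^{s'}(r-t)^{-1/2}\big(\|v_r\|_\infty+\|m_r-m'_r\|_1\big)\,dr .
\]
The convolution has norm at most $1/2$ on $L^2(t_j,s')$, by the choice of $\tau_0$ in Lemma \ref{lem_local}. So $t\mapsto\|v_t\|_\infty$ has norm at most $C\mathsf e$ in that space, and $\|v_{s''}\|_\infty\le C\mathsf e$ for some $s''\in(t_j,s')$. Now \eqref{stab} on $[s,s'']$ gives $\|\Theta_j(z)-\Theta_j(z')\|\le C\mathsf e$. Hence $e_j\le C\mathsf e$. \qed

\subsection{Counting orbits}

\begin{proposition}\label{prop_count}
There are constants $C_*$ and $K_1$ with the following property. Let $\delta\in(0,1/2]$ and $1\le i\le N-1$. Any set of $i$-th entries of $\delta$-orbits whose points are more than $C_*\delta$ apart has at most $n(\delta)$ elements, where
\[
n(\delta)=\delta^{-K_1}\ \text{ if }d=1,\qquad n(\delta)=\delta^{-K_1\min\{T,\,\log(1/\delta)\}}\ \text{ if }d\ge2 .
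\]
\end{proposition}

\pf Fix a mesh $\ell$, and put $P=P_\ell$, $\vartheta=C_0\ell^{1/2}$ and $\bar e_j=\|P(z_j-z'_j)\|$. Since $\|I-P\|\le2$, the bound \eqref{squeeze} gives, for any two $\delta$-orbits,
\begin{equation}\label{sq2}
e_j\le\bar e_j+\vartheta\max\{e_{j-1},e_{j+1}\}+4\delta .
\end{equation}

Let $d=1$, and choose $\ell$ so that $\vartheta\le1/(12C_1)$. Put $\sigma=e_1+e_i+e_{N-1}$. For $j\in\{1,i,N-1\}$, Proposition \ref{prop_key} bounds the maximum in \eqref{sq2} by $C_1(2\sigma+\delta)$. Adding the three inequalities yields
\begin{equation}\label{three}
e_1+e_i+e_{N-1}\le2(\bar e_1+\bar e_i+\bar e_{N-1})+25\delta .
\end{equation}
The set $P\cZ$ is bounded in a space of fixed finite dimension. So it can be split into $\delta^{-C}$ cells of diameter at most $\delta$. If the projections of two orbits lie in the same cells at the indices $1$, $i$ and $N-1$, then $e_i\le31\delta$ by \eqref{three}. This proves the claim for $d=1$.

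For general $d$, choose $\ell$ so that $\vartheta\le1/4$. Multiplying \eqref{sq2} by $2^{-|i-j|}$ and maximizing over $j$ gives
\begin{equation}\label{gen}
e_i\le\max_j2^{-|i-j|}e_j\le2\max_j2^{-|i-j|}\bar e_j+8\delta .
\end{equation}
Always $\bar e_j\le2+2R$. So $e_i\le10\delta$ as soon as the projections lie in the same cells at all indices with $|i-j|\le\log_2((2+2R)/\delta)$. There are at most $C\min\{T,\log(1/\delta)\}$ such indices. \qed

\noindent{\bf Proof of Theorem \ref{thm_dim}:}
Identify the solutions with the $0$-orbits, and let $d=1$. By \eqref{three} with $i=1$ and $\delta=0$, we have $e_1+e_{N-1}\le4(\bar e_1+\bar e_{N-1})$. Induction on $j$ in Proposition \ref{prop_key} then gives $\max_je_j\le C^N(\bar e_1+\bar e_{N-1})$. By \eqref{stab} the distance between the two flows obeys a bound of the same form. So $z\mapsto(Pz_1,Pz_{N-1})$ is the required map. For $d\ge2$ use $z\mapsto(Pz_j)_j$ and \eqref{gen}. \qed

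\section{The algorithm}\label{sec5}

This section proves Theorem \ref{thm_main}. Let $\rho_0=2+2R$, which bounds the diameter of $\cZ$. Put
\[
C_2=16(1+C_0)+2,\qquad\theta=\min\Big\{\frac1{64},\ \frac1{4C_*C_2},\ \frac1{2C_2\rho_0}\Big\}.
\]
Fix $P=P_\ell$ with $C_0\ell^{1/2}\le\theta$. This projection need not be the one used in Section \ref{sec4}, and $C_*$ does not depend on it.

The algorithm works in rounds, with radii $\rho=\rho_0,\rho_0/2,\rho_0/4,\dots$ At the start of a round it has finite lists $\cL_1,\dots,\cL_{N-1}\subset\cZ$ of grid functions such that
\begin{equation}\label{inv}
\mathrm{dist}(z^*_i,\cL_i)\le\rho\qquad\text{for every $0$-orbit $z^*$ and every $i$.}
\end{equation}
Initially each list is a single grid function in $\cZ$. In the round of radius $\rho$, put $\eta=\theta\rho$. Let $\tilde\Theta_i$ be the approximation of $\Theta_i$ with error $\eta$ from Lemma \ref{lem_eval}. Let $\mathcal G$ be a lattice $\eta$-net of the ball of radius $1+R$ in the range of $P$; it has at most $\eta^{-C}$ points. The round has three steps.

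\begin{enumerate}
\item[(i)] \emph{Refine.} Form the sets of candidates
\[
\cC_i=\big\{\Pi\big(q+(I-P)\tilde\Theta_i(z)\big):\ q\in\mathcal G,\ z_{i-1}\in\cL_{i-1},\ z_{i+1}\in\cL_{i+1}\big\}.
\]
For $i=1$ and $i=N-1$ the missing neighbor is omitted.
\item[(ii)] \emph{Prune.} Call $z\in\cC_1\times\dots\times\cC_{N-1}$ \emph{accepted} if $\|z_i-\tilde\Theta_i(z)\|\le(C_2-1)\eta$ for all $i$. Each condition involves three consecutive entries. So the accepted sequences are the full paths in a layered graph whose vertices are pairs $(z_i,z_{i+1})$. One forward and one backward sweep remove the vertices that lie on no full path.
\item[(iii)] \emph{Thin.} Among the candidates in $\cC_i$ that belong to some accepted sequence, choose greedily a maximal subset whose points are more than $\rho/4$ apart. This is the new list $\cL_i$.
\end{enumerate}

\noindent{\bf No solution is lost.} Let $z^*$ be a $0$-orbit. By \eqref{inv}, choose $z_{i\pm1}$ in the lists within $\rho$ of $z^*_{i\pm1}$. Choose $q\in\mathcal G$ within $\eta$ of $Pz^*_i$. Since $z^*_i=Pz^*_i+(I-P)\Theta_i(z^*)$, the bound \eqref{squeeze} gives
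\[
\|q+(I-P)\tilde\Theta_i(z)-z^*_i\|\le\eta+\theta\rho+2\eta=4\eta .
\]
The retraction fixes $z^*_i$, so some candidate $\hat z_i\in\cC_i$ is within $16\eta$ of $z^*_i$. By \eqref{squeeze} again,
\[
\|\hat z_i-\tilde\Theta_i(\hat z)\|\le16\eta+16C_0\eta+\eta=(C_2-1)\eta .
\]
Thus $\hat z$ is accepted. After thinning, $\mathrm{dist}(z^*_i,\cL_i)\le16\eta+\rho/4\le\rho/2$, which is \eqref{inv} for the next round. A $0$-orbit exists by Proposition \ref{prop_pde}, so an accepted sequence exists in every round.

\medskip\noindent{\bf The lists stay short.} Every accepted sequence is a $C_2\eta$-orbit. We have $C_2\eta\le1/2$ and $\rho/4\ge C_*C_2\eta$. By Proposition \ref{prop_count}, each new list has at most $n(C_2\eta)$ elements. Hence $|\cC_i|\le\eta^{-C}n(C_2\eta)^2$ in every round. All the grid functions have mesh at least $\eta^2/C$, so their norms and their images under $\tilde\Theta_i$ are computed in $\eta^{-C}$ operations. A round therefore takes at most
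\[
N\eta^{-C}\max_i|\cC_i|^3\le T\eta^{-C}n(C_2\eta)^6
\]
operations. We stop at the first round with $\eta\le\eps/(C_3T^2)$, where $C_3$ is a large constant. There are at most $C\log(T/\eps)$ rounds, and the bounds stated in Theorem \ref{thm_main} follow.

\medskip\noindent{\bf The output.} The graph in the theorem is that of the last round. For a path, tabulate the glued solution with error $\eta$ by Lemma \ref{lem_eval}, and interpolate continuously. Its jumps are at most $C\eta$, so the interpolants $\mu$ and $p$ are within $C\eta$ of $m$ and $Du$. By Lemma \ref{lem_glue} they give an $\eps$-solution if $C_3$ is large. By \eqref{stab}, the glued solution of the sequence $\hat z$ above is within $C\eta$ of the solution that corresponds to $z^*$. This proves (a).

For (b), fix the game. The range of $\Theta_i$ is relatively compact in $E$ by Lemma \ref{lem_smooth}. So any sequence of $\delta$-orbits with $\delta\to0$ has a convergent subsequence, and by \eqref{squeeze} its limit is a $0$-orbit. The flows converge by \eqref{stab}. Together with (a), this proves (b).

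For (c), associate with a path the number
\[
c(z)=\int_0^T\big\langle f\big(t,m_t,\cdot,\hat\alpha(t,m_t,\cdot,Du_t)\big),m_t\big\rangle\,dt+\langle g(m_T,\cdot),m_T\rangle ,
\]
where $(m,u)$ is its glued solution. This is a sum over $i$ of terms that depend only on $(z_{i-1},z_{i+1})$. By Lemma \ref{lem_eval} and \eqref{holder}, each term can be computed with error $\eta$ in $\eta^{-C}$ operations. We return a shortest path for the computed weights. The proof of Lemma \ref{lem_glue} shows that $|J_\mu(a)-c(z)|\le CT^2\eta$ for every path. If $z^*$ is the orbit of a solution $\mu^*$, then $|c(\hat z)-V_{\mu^*}|\le CT\eta$ by \eqref{stab}. So (c) holds for large $C_3$, and the proof of Theorem \ref{thm_main} is complete. \qed

\section{A lower bound}\label{sec6}

We now show that the constants $K$ and $K_0$ must be at least of order $\Lambda^{1/3}$. This is already so for quadratic control costs and an interaction through the terminal cost alone.

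\begin{theorem}\label{thm_lower}
Let $d=1$ and $T=1$. There is an absolute constant $C$ such that the following hold for every integer $k\ge3$, with $\Lambda=Ck^3$.
\begin{enumerate}\itemsep0em
\item[(a)] Some game satisfying Assumption \ref{ass} has a set of solutions of dimension at least $k$.
\item[(b)] There is $c_k>0$ such that, for small $\eps$, every deterministic algorithm that returns an $\eps$-solution for all games satisfying Assumption \ref{ass} makes at least $c_k\eps^{-(k-2)/2}$ calls on one of them.
\end{enumerate}
\end{theorem}

We use the following result of Hirsch, Papadimitriou and Vavasis \cite{HPV}, whose exponent was later improved in \cite{CD}.

\begin{lemma}\label{lem_HPV}
There is an absolute constant $L\ge1$ with the following property. Let $k\ge3$. Suppose that a deterministic algorithm uses evaluations of $h$ to find a point $y$ with $|h(y)-y|\le\eta$, for every $L$-Lipschitz map $h:[0,1]^k\to[0,1]^k$. Then, for small $\eta$, it makes at least $c'_k\eta^{-(k-2)}$ evaluations on some $h$, where $c'_k>0$ depends only on $k$.
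\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm_lower}:}
Take $U=[-1,1]$, $b=\alpha$, $f=\alpha^2/4$ and $x_0=\pi/2$. The density $\varrho_0=S_1\delta_{x_0}$ is smooth and positive. For $y\in[0,1]^k$ put
\[
\varrho_y(x)=\varrho_0(x)+\kappa\sum_{j=1}^ky_j\cos jx,\qquad\varphi_y=\varrho_y/\varrho_0,\qquad\kappa=c_0k^{-3}.
\]
For a small absolute constant $c_0$ we have $\|\varphi_y-1\|_{C^2}\le1/4$, and $\varrho_y$ is a probability density. Let $\xi_j(\nu)$ be the projection onto $[0,1]$ of $\frac2{\pi\kappa}\int\cos jx\,(\nu-\varrho_0)(dx)$. Then
\[
\xi(\varrho_y)=y,\qquad|\xi(\nu)-\xi(\nu')|\le k\kappa^{-1}W_1(\nu,\nu').
\]
Given an $L$-Lipschitz map $h$, define
\[
g(\nu,x)=-\log\varphi_{h(\xi(\nu))}(x).
\]
Since $\|\varphi_y-\varphi_{y'}\|_{C^1}\le C\kappa k^2|y-y'|$, Assumption \ref{ass} holds with $\Lambda=Ck^3$. Each call to the data needs at most one evaluation of $h$.

Fix a flow $\mu$ and let $y=h(\xi(\mu_1))$. Write $\mathcal H$ for relative entropy. If a control produces the terminal law $\nu$, then Girsanov's theorem gives $\E\int_0^1\alpha_t^2/4\,dt\ge\mathcal H(\nu\,|\,\varrho_0)$. Therefore
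\[
J_\mu(\alpha)\ge\mathcal H(\nu\,|\,\varrho_0)-\langle\log\varphi_y,\nu\rangle=\mathcal H(\nu\,|\,\varrho_y).
\]
The feedback $2D\log S_{1-t}\varphi_y$ is bounded by $2/3$, so it takes values in $U$. It is the Doob transform with terminal law $\varrho_y$, and its cost is zero. Hence $V_\mu=0$.

If $h$ is the identity, this feedback gives a solution with $\mu_1=\varrho_y$ for each $y\in[0,1]^k$. The Lipschitz map $\mu\mapsto\xi(\mu_1)$ then sends the set of solutions onto $[0,1]^k$. This proves (a).

For general $h$, let $(\mu,a)$ be an $\eps$-solution. Then $\mathcal H(\mathrm{Law}(X_1)\,|\,\varrho_y)\le\eps$, and Pinsker's inequality gives $W_1(\mu_1,\varrho_y)\le\eps+\pi\sqrt\eps$. Applying $\xi$, we obtain
\[
|\xi(\mu_1)-h(\xi(\mu_1))|\le k\kappa^{-1}(\eps+\pi\sqrt\eps).
\]
Part (b) now follows from Lemma \ref{lem_HPV}. \qed

\end{document}
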